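\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sd}{\mathbb{S}_{d-1}}
\newcommand{\tr}{^{\mathrm t}}
\newcommand{\dconv}{\to_{\mathrm d}}

\title{A short existence proof for the quarter median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every probability measure on $\bR^d$ has a quarter median. We prove this
theorem of Baringhaus and Gr\"ubel, and with it Makeev's equipartition
theorem, by inspecting one level set of an explicit matrix-valued function.
The topological input consists of Sard's theorem and the classification of
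compact one-dimensional manifolds. We also give a short proof of asymptotic
normality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A median of a distribution on the real line is the common endpoint of two
closed half-lines of probability at least $1/2$. In $\bR^d$ one can take
medians along the axes of any orthonormal basis. \cite{BG} proposed to choose
the basis so that, in addition, any two of the resulting hyperplanes bound four
closed quarter spaces of probability at least $1/4$. The point where all $d$
hyperplanes meet is then called a \emph{quarter median}. Their basic result is
that such a point exists for every distribution. No regularity is assumed,
which matters because the estimator is obtained by applying the result to
empirical distributions.

Their proof takes the absolutely continuous case from \cite{Makeev} and extends
it by Gaussian smoothing and weak convergence, so that the main difficulty lies
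in the quoted theorem. \cite{BK} observed that Makeev's theorem follows from a
statement on odd symmetric kernels which is implicit in \cite{Rattray}.
\cite{MusinA,MusinB} pointed out that Makeev's argument is incomplete and gave
full proofs. The shortest arguments known to us are those of
\citet[Theorem~1]{BK} and \cite{MusinB}, and they have a common plan. A model
problem, the diagonalization of a symmetric matrix, has a single orbit of
solutions under the group $G$ of signed permutations. A Jacobian calculation
shows that this orbit is nondegenerate. A mod~2 invariant on the quotient
manifold $\OO(d)/G$, namely a homology class or a Stiefel--Whitney class, then
transfers solvability to the given problem. The last step can also be carried
out by following arcs, after a perturbation that makes a homotopy transversal
and preserves its symmetry; see \citet[Section~2]{MusinC}.

In the present note we keep the comparison with the principal axes theorem, but
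we let the symmetric matrix be the \emph{value} of a function on
$\OO(d)\times\bR^d\times[0,\infty)$. The ordinary Sard theorem, applied to this
one function, then supplies all the regularity that is needed. There is no
Jacobian to calculate, no quotient manifold or vector bundle, no equivariant
perturbation, and no degree or characteristic class. On the probabilistic side
we smooth the sign function rather than the measure. Fatou's lemma then deals
with all distributions at once, and weak convergence and a priori bounds for the
medians are not required.

The method has classical antecedents. Deriving a contradiction from the ends of
an arc in a level set is the idea of \cite{Hirsch}, in the smooth form given by
\citet[\S2]{Milnor}. Its combination with a fixed point free symmetry is known
from proofs of the Borsuk--Ulam theorem, see \cite{Barany} and
\citet[Section~2.2]{Matousek}. Obtaining regularity from a generic choice of the
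starting problem is the principle of \cite{CMY}.

The results are stated in Section~\ref{sec:results}. Existence is our main
concern, but we also include the central limit theorem of \cite{BG}, whose proof
can be shortened as well. All proofs are in Section~\ref{sec:proofs}.

\section{Results}\label{sec:results}

\subsection{Preliminaries and definitions}\label{subsec:prelim}

Let $d\ge2$. Vectors are columns, $x\tr$ is the transpose of $x$, and $\Sd$ is
the unit sphere in $\bR^d$. We identify an orthonormal basis $b_1,\ldots,b_d$
with the matrix $U$ that has rows $b_1\tr,\ldots,b_d\tr$. These matrices form
the compact manifold $\OO(d)$, of dimension $d(d-1)/2$. For $\theta\in\bR^d$,
$b\in\Sd$ and a sign $\epsilon\in\{-1,+1\}$ put
\[
   H_\epsilon(\theta;b):=\{x\in\bR^d:\ \epsilon\, b\tr(x-\theta)\ge0\}.
\]
A pair $(\theta,U)\in\bR^d\times\OO(d)$ solves the \emph{quarter median problem}
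for a probability measure $P$ if
\begin{equation}\label{eq:def}
   P\bigl(H_\epsilon(\theta;b_i)\bigr)\ge\tfrac12,\qquad
   P\bigl(H_\epsilon(\theta;b_i)\cap H_\delta(\theta;b_j)\bigr)\ge\tfrac14
\end{equation}
for all $i\ne j$ and all signs $\epsilon,\delta$.

Smooth means infinitely differentiable. The existence proof uses two textbook
facts.
\begin{itemize}
\item[(A)] Let $M$ be a smooth $(k+1)$-dimensional manifold with boundary
  $\partial M$ and let $\Phi:M\to\bR^k$ be smooth. Then, for Lebesgue almost all
  $y\in\bR^k$, the set $\Phi^{-1}(y)$ is a (possibly empty) smooth
  one-dimensional manifold with boundary $\Phi^{-1}(y)\cap\partial M$.
\item[(B)] Each connected component of a compact smooth one-dimensional manifold
  with boundary is a circle or an arc, i.e.\ a diffeomorphic copy of $[0,1]$.
  The boundary points are the ends of the arcs.
\end{itemize}
The first is Sard's theorem together with the regular value theorem
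\citep[\S2, Lemma~4, and \S3]{Milnor}; for the second see
\citet[Appendix]{Milnor}.

\subsection{Existence}\label{subsec:exist}

The following is Theorem~1 of \cite{BG}.

\begin{theorem}\label{thm:exist}
For every Borel probability measure $P$ on $\bR^d$ there is a pair
$(\theta,U)\in\bR^d\times\OO(d)$ that satisfies \eqref{eq:def}.
\end{theorem}

If $P$ vanishes on hyperplanes then the probabilities of the four quarter spaces
add up to~1, so each equals $1/4$. This is Makeev's theorem. In this case, and
with $X$ a random vector with distribution $P$, condition \eqref{eq:def} says
that the signs of the variables $b_i\tr(X-\theta)$ are centered and
uncorrelated. We therefore need a principal axes theorem for covariances that
are not bilinear in the directions.

\begin{proposition}\label{prop:axes}
Let $K:\Sd\times\Sd\to\bR$ be smooth, with $K(a,b)=K(b,a)=-K(-a,b)$ for all
$a,b\in\Sd$. Then there is an orthonormal basis $b_1,\ldots,b_d$ such that
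$K(b_i,b_j)=0$ whenever $i\ne j$.
\end{proposition}

This is the smooth case of the kernel statement of \cite{Rattray} and \cite{BK}.
We prove it directly from (A) and (B).

\subsection{Asymptotics}\label{subsec:asymp}

Let $X,X_1,X_2,\ldots$ be independent with distribution $P$, let $P_n$ be the
empirical distribution of $X_1,\ldots,X_n$, and let $(\theta_n,U_n)$ be any
measurable solution of the quarter median problem for $P_n$. We write $\dconv$
for convergence in distribution.

\begin{theorem}\label{thm:clt}
Suppose that the solution $(\theta,U)$ for $P$ is unique up to the order and the
signs of $b_1,\ldots,b_d$. Suppose further that, for all $a\in\Sd$, the variable
$a\tr X$ has median $a\tr\theta$ and a density $f_a$, where
$(a,s)\mapsto f_a(s)$ is continuous and positive at all points $(a,a\tr\theta)$.
Then
\[
   \sqrt n\,(\theta_n-\theta)\ \dconv\
   N_d\biggl(0,\ \sum_{i=1}^d\frac{b_ib_i\tr}{4f_{b_i}(b_i\tr\theta)^2}\biggr)
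   \quad\text{as }n\to\infty.
\]
\end{theorem}

\begin{remark}
This is the limit theorem in \citet[Section~2.4]{BG}, where $P$ is in addition
assumed to be absolutely continuous. The factor $1/4$ is missing from the
statement there, though it is present in the covariance calculation and in the
application to elliptical distributions. The original proof goes through a
functional limit theorem for the process of directional medians and an almost
sure representation. We need neither.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{subsec:proofexist}

Let $X$ have distribution $P$ and let $Y_n:=X\,1(\|X\|\le n)$, $n\in\bN$, where
$1(\cdot)$ denotes an indicator. As $Y_n$ is bounded,
$E\tanh\bigl(n(b\tr Y_n-m)\bigr)$ is a smooth function of
$(b,m)\in\Sd\times\bR$. It has a strictly negative derivative in $m$ and tends
to $\mp1$ as $m\to\pm\infty$. Hence it vanishes for exactly one value
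$m=m_n(b)$. The function $m_n$ is smooth by the implicit function theorem and
odd by uniqueness. Thus the variables
\[
   S_n(b):=\tanh\bigl(n(b\tr Y_n-m_n(b))\bigr)
\]
are centered and odd in $b$, and Proposition~\ref{prop:axes} applies to
$K(a,b):=E\bigl(S_n(a)S_n(b)\bigr)$. Let $b_{n1},\ldots,b_{nd}$ be the
resulting basis. The variables
$W_{ni}^\epsilon:=\bigl(1+\epsilon S_n(b_{ni})\bigr)/2$ have values in $[0,1]$,
and multiplying out gives
\begin{equation}\label{eq:soft}
   EW_{ni}^\epsilon=\tfrac12,\qquad
   E\bigl(W_{ni}^\epsilon W_{nj}^\delta\bigr)=\tfrac14\qquad(i\ne j).
\end{equation}

Pass to a subsequence along which $b_{ni}\to b_i$ and
$m_n(b_{ni})\to\mu_i\in[-\infty,\infty]$ for all $i$. The limits
$b_1,\ldots,b_d$ are orthonormal. Outside the event
$D_i^\epsilon:=\{\epsilon(b_i\tr X-\mu_i)\ge0\}$ we have
$\epsilon n\bigl(b_{ni}\tr Y_n-m_n(b_{ni})\bigr)\to-\infty$, and hence
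$W_{ni}^\epsilon\to0$. So $\limsup_nW_{ni}^\epsilon\le1(D_i^\epsilon)$, and
Fatou's lemma for bounded variables turns \eqref{eq:soft} into
\[
   \bP(D_i^\epsilon)\ge\tfrac12,\qquad
   \bP(D_i^\epsilon\cap D_j^\delta)\ge\tfrac14\qquad(i\ne j).
\]
In particular no $D_i^\epsilon$ is empty, so all $\mu_i$ are finite. With
$\theta:=\sum_i\mu_ib_i$ the last display is \eqref{eq:def}.\qed

\subsection{Proof of Proposition~\ref{prop:axes}}\label{subsec:proofaxes}

On $M:=\OO(d)\times\bR^d\times[0,\infty)$ define
\[
   \Phi(U,\lambda,t):=\sum_{i}\lambda_i\,b_ib_i\tr
          \;+\;t\sum_{i\ne j}K(b_i,b_j)\,b_ib_j\tr .
\]
This is a smooth map into the space of symmetric $d\times d$-matrices, which has
dimension $d(d+1)/2=\dim M-1$. The matrices with $d$ distinct eigenvalues form a
nonempty open subset of this space. By (A) we can choose one of them, $A$ say,
such that $C:=\Phi^{-1}(A)$ is a one-dimensional manifold with boundary
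$C\cap\{t=0\}$. The boundary points of $C$ are thus exactly the spectral
decompositions $A=\sum_i\lambda_ib_ib_i\tr$; in particular, there is at least
one.

Suppose that the assertion is false. The matrices $b_ib_j\tr$ are orthonormal in
$\bR^{d\times d}$, so that on $C$
\[
   \operatorname{trace}(A^2)=\sum_i\lambda_i^2+t^2\sum_{i\ne j}K(b_i,b_j)^2 .
\]
The last sum never vanishes and hence has a positive minimum on $\OO(d)$.
Therefore $\lambda$ and $t$ are bounded on the closed set $C$, which is thus
compact. By (B), some component $J$ of $C$ is an arc, with ends $p\ne q$.

Both ends are spectral decompositions of $A$, and the eigenvalues are distinct.
Hence $q=g(p)$, where $g:M\to M$ keeps $t$ and replaces each pair
$(b_i,\lambda_i)$ by $(\epsilon_ib_{\pi(i)},\lambda_{\pi(i)})$, with a fixed
permutation $\pi$ and fixed signs $\epsilon_i$. As $K$ is odd in each argument,
$g$ only reorders the terms in the definition of $\Phi$, so $\Phi\circ g=\Phi$.
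Thus $g(J)$ is a connected subset of $C$ that contains $q$, and so
$g(J)\subset J$. By the intermediate value theorem $g$ has a fixed point on the
arc $J$. But for an orthonormal basis the equations
$b_i=\epsilon_ib_{\pi(i)}$ force $\pi(i)=i$ and $\epsilon_i=1$ for all $i$. So
$g$ is the identity, which contradicts $p\ne q$.\qed

\begin{remark}
The equation $\Phi=A$ says that $\lambda_i=b_i\tr Ab_i$ and that
$b_i\tr Ab_j=tK(b_i,b_j)$ for $i\ne j$. Up to sign and parametrization this is
the homotopy between a bilinear form and $K$ that underlies the proof of
\cite{BK}. The additional variables $\lambda_i$ allow us to solve these
equations for $A$. They then describe a level set of an invariant function,
rather than the zeros of an equivariant one, and the level can be moved freely
without breaking the symmetry.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:clt}}\label{subsec:proofclt}

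We adapt the classical argument for sample quantiles; see
\citet[Section~2.3.3]{Serfling}. Let $\bG_n:=\sqrt n\,(P_n-P)$. The closed
half-spaces and their pairwise intersections form a Vapnik--Chervonenkis class.
This has the following standard consequences, valid for every $P$; see
\citet[Sections~2.4--2.6]{vdVW} and \citet[Lemma~19.24]{vdV}.
\begin{itemize}
\item[(C)] Almost surely, $P_n-P\to0$ uniformly on this class.
\item[(D)] If $L_n$ are random closed half-spaces, $L$ is a fixed one, and
  $P(L_n\triangle L)\to0$ in probability, then $\bG_n(L_n)-\bG_n(L)\to0$ in
  probability.
\end{itemize}
After a shift we have $\theta=0$. Let $b_{n1}\tr,\ldots,b_{nd}\tr$ now be the
rows of $U_n$, and put $\eta_n:=U_n\theta_n$.

Fix an outcome for which (C) holds and consider a subsequence along which
$b_{ni}\to c_i$ and $\eta_{ni}\to\mu_i\in[-\infty,\infty]$ for all $i$. By (C),
the pairs $(\theta_n,U_n)$ satisfy \eqref{eq:def} for $P$ up to errors that tend
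to~0. Further, for all $x\in\bR^d$,
\[
   \limsup_n 1\bigl(x\in H_\epsilon(\theta_n;b_{ni})\bigr)
        \le 1\bigl(\epsilon(c_i\tr x-\mu_i)\ge0\bigr).
\]
As in Section~\ref{subsec:proofexist}, Fatou's lemma shows that the $\mu_i$ are
finite and that $\sum_i\mu_ic_i$, with the basis $c_1,\ldots,c_d$, is a solution
for $P$. By uniqueness, every limit point of $(U_n)$ thus agrees with $U$ up to
the order and the signs of the rows. We reorder the rows of $U_n$ and change
their signs so as to minimize the distance to $U$, breaking ties by a fixed
rule. This does not affect $\theta_n$, and now $U_n\to U$ almost surely.

Fix $z\in\bR^d$ and put
\[
  L_{ni}:=\{x:\,b_{ni}\tr x\le z_i/\sqrt n\},\quad
  L_i:=\{x:\,b_i\tr x\le0\},\quad
  T_{ni}:=\sqrt n\,\bigl(P_n(L_{ni})-\tfrac12\bigr).
\]
As $\eta_{ni}$ is a median of $x\mapsto b_{ni}\tr x$ under $P_n$, we have, with
inequalities read componentwise,
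\begin{equation}\label{eq:sandwich}
   \{T_n>0\}\ \subset\ \{\sqrt n\,\eta_n\le z\}\ \subset\ \{T_n\ge0\}.
\end{equation}
Hyperplanes are $P$-null sets, so $P(L_{ni}\triangle L_i)\to0$ almost surely.
With $\gamma_i:=f_{b_i}(0)>0$ it follows from (D) and the assumptions on the
projections that
\[
   T_{ni}=\bG_n(L_{ni})+\sqrt n\int_0^{z_i/\sqrt n}f_{b_{ni}}(s)\,ds
         =\bG_n(L_i)+\gamma_iz_i+o_{\bP}(1).
\]
Since $P(L_i)=1/2$ and $P(L_i\cap L_j)=1/4$ for $i\ne j$, the multivariate
central limit theorem gives $(\bG_n(L_i))_{i\le d}\dconv Z$ with
$Z\sim N_d(0,\tfrac14I_d)$. As $Z$ has a density, the probabilities of both
outer events in \eqref{eq:sandwich} tend to
$\bP(-Z_i/\gamma_i\le z_i\text{ for all }i)$. This holds for every $z$, so
$\sqrt n\,\eta_n\dconv(-Z_i/\gamma_i)_{i\le d}$. By Slutsky's lemma,
\[
   \sqrt n\,\theta_n=U_n\tr\sqrt n\,\eta_n\ \dconv\
        -\sum_{i=1}^d\frac{Z_i}{\gamma_i}\,b_i,
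\]
and the limit has the asserted distribution.\qed

\end{document}
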